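# Sharp tails, exact correlation length, and the eigenvalue–peak law for the random landscape function

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Gloria and Mayboroda proved that the landscape function $u=(-\Delta+V)^{-1}1$ of an Anderson potential on $\mathbb R^d$ has finite moments and exponentially decaying correlations. We prove sharp forms of their three theorems. We find the tail of $u$ with its exact constant, identify the exact decay rate of its correlations, and obtain the optimal order of decay of every moment of the Green function. We also show that the $n$-th eigenvalue in a large box, multiplied by the height of the $n$-th peak of the landscape, converges to an explicit constant whenever $n=o(\text{volume})$. The case $n=1$ proves a conjecture of Sánchez-Mendoza in every dimension.

## 1. Introduction

### Setting

Let $(\omega_j)_{j\in\mathbb Z^d}$ be i.i.d. and nonnegative, with $F(\delta)=\mathbb P(\omega_0\le\delta)$. Assume that $F(0)<1$ and that $F(\delta)>0$ for all $\delta>0$. Put $\Phi=-\log F$ and fix $\lambda>0$. We consider $H=-\Delta+V$ on a space $\mathbb X$ in two models.

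* **Continuum**, as in [DGM]. Here $\mathbb X=\mathbb R^d$, $\omega_j\le1$, and $V=\lambda\sum_j\omega_j\varphi(\cdot-j)$. The bump $\varphi\not\equiv0$ is smooth, supported in $\{|x|<1/10\}$, and satisfies $0\le\varphi\le1$. Put $\bar\varphi=\int\varphi$.
* **Lattice.** Here $\mathbb X=\mathbb Z^d$, $\Delta f(x)=\sum_{|e|=1}(f(x+e)-f(x))$, and $V(j)=\lambda\omega_j$. Put $\bar\varphi=1$. Integrals and volumes refer to counting measure.

Let $G=H^{-1}$ and $u=G1$, defined precisely in Section 2. Put $Q=[-\frac12,\frac12)^d$. The sets $Q_j=(j+Q)\cap\mathbb X$, $j\in\mathbb Z^d$, are called *cells*. Let $B_R=\{x\in\mathbb X:|x|<R\}$ and $\Lambda_R=(-R,R)^d\cap\mathbb X$.

We write $b_d$ for the volume of the unit ball of $\mathbb R^d$ and $\mu_d$ for its first Dirichlet eigenvalue. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$, and the spatial $L^2$ norm is $\|\cdot\|$.

We call $\Phi$ *slowly varying* if $\Phi(\theta\delta)\sim\Phi(\delta)$ as $\delta\downarrow0$, for every $\theta>0$. This holds if $F(0)>0$, as for Bernoulli potentials. It also holds if $F(\delta)=\delta^{\alpha+o(1)}$ with $\alpha>0$, as for uniform potentials.

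### Previous results

In the continuum model, David, Gloria and Mayboroda [DGM, Theorems 1–3] proved that $u$ is the unique stationary square-integrable solution of $Hu=1$. They showed that
$$\Big\|\sup_Qu\Big\|_p\le C_{\lambda,p},\qquad |\operatorname{Cov}(v(x),v(y))|\le C_\lambda e^{-c(\sqrt\lambda\wedge1)|x-y|}\quad (v=u,\ 1/u,\ \nabla\log u),$$
$$\|G1_{y+Q}(x)\|_p\le C_{\lambda,p}\,e^{-\frac cp(\sqrt\lambda\wedge1)|x-y|}.$$

Sharp Lifshitz asymptotics are known for the spectrum [DV, Sz, BK]. The general comparisons between the spectrum and the landscape [V, DFM] lose dimensional constants, so they do not give sharp asymptotics for $u$.

Arnold, David, Filoche, Jerison and Mayboroda [ADFJM] observed numerically that $E_nM_n\approx1+d/4$. Here $E_n$ is the $n$-th eigenvalue in a large box and $M_n$ is the $n$-th highest local maximum of the landscape.

Sánchez-Mendoza [SM, Conjecture 1] conjectured that $E_1M_1\to\mu_d/(2d)$ almost surely on the lattice, when $F(0)>0$ or $F(\delta)\sim c\delta^\alpha$. He proved the lower bound for all $d$ and the full statement for $d=1$. Chenn, Wang and Zhang [CWZ] proved a one-dimensional continuum version, and extensions are explored in [P]. We know of no proof for $d\ge2$.

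### New results

**Theorem 1 (tails; both models).** *Let $\kappa_d=b_d(2d)^{d/2}$. For each $\varepsilon>0$ there is $K$ such that, for all large $t$ and all $x\in Q_0$,*
$$e^{-(1+\varepsilon)\kappa_dt^{d/2}\Phi(1/(Kt))}\le\mathbb P(u(x)>t)\le\mathbb P\Big(\sup_{Q_0}u>t\Big)\le e^{-(1-\varepsilon)\kappa_dt^{d/2}\Phi(K/t)}.$$
*In particular, if $\Phi$ is slowly varying, then*
$$-\log\mathbb P(u(x)>t)\sim\kappa_d\,t^{d/2}\,\Phi(1/t).$$
*If $F(0)>0$, then as $p\to\infty$,*
$$\|u(x)\|_p\sim\Big\|\sup_{Q_0}u\Big\|_p\sim\Big(\frac{2p}{e\,d\,\kappa_d\,\Phi(0)}\Big)^{2/d}.$$

These asymptotics depend on neither $\lambda$ nor $\varphi$.

**Theorem 2 (correlations; continuum).** *For $x\in Q_i$ and $y\in Q_j$, put $q=2+|i-j|$ and $\bar G(i,j)=\mathbb E\int_{Q_i}G1_{Q_j}$.*

*(a) There is $C=C(d,\varphi,F,\lambda)$ such that, for $v\in\{u,1/u,\log u\}$,*
$$q^{-C}\,\bar G(i,j)\le\operatorname{Cov}(v(x),v(y))\le q^{C}\,\bar G(i,j).$$
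*There is a norm $\beta_\lambda$, the annealed Lyapunov norm of $G$, such that*
$$\operatorname{Cov}(v(x),v(y))=e^{-\beta_\lambda(x-y)+o(|x-y|)}\qquad\text{as }|x-y|\to\infty.$$

*(b) The upper bound in (a) also holds for $|\operatorname{Cov}(\nabla\log u(x),\nabla\log u(y))|$. Here too the rate $\beta_\lambda$ cannot be improved in any direction.*

*(c) Let $\bar v=\bar\varphi\,\mathbb E\omega_0$. Then $\beta_\lambda(x)\le\sqrt{\lambda\bar v}\,|x|$, and the ratio of the two sides tends to $1$ as $\lambda\downarrow0$, uniformly in $x\ne0$.*

**Theorem 3 (joint dependence on $\lambda$ and $p$; continuum).** *Put $\ell_p=\lambda^{-1/2}+p^{1/d}$. Let $g(\ell)$ be $\ell$, $\log(1+\ell)$ or $1$ according as $d=1$, $d=2$ or $d\ge3$. There are $c,C>0$, depending only on $d,\varphi,F$, such that for all $\lambda>0$ and $p\ge1$,*
$$\Big\|\sup_Qu\Big\|_p\le C\ell_p^2,\qquad\|G1_{y+Q}(x)\|_p\le Cg(\ell_p)\,e^{-c|x-y|/\ell_p}.$$
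*If $F(0)>0$, the scale $\ell_p$ is optimal in both estimates:*
$$\|u(0)\|_p\ge c\ell_p^2,\qquad \liminf_{|y|\to\infty}|y|^{-1}\log\|G1_{y+Q}(0)\|_p\ge-C/\ell_p.$$

Thus the rate $(\sqrt\lambda\wedge1)/p$ of [DGM] improves to $\sqrt\lambda\wedge p^{-1/d}$.

For $R\in\mathbb N$, let $E_1\le E_2\le\cdots$ be the Dirichlet eigenvalues of $H$ in $\Lambda_R$, and let $u_{\Lambda_R}$ be the Dirichlet solution of $Hu=1$. To each cell containing a local maximum of $u_{\Lambda_R}$ (not necessarily strict), attach the supremum of the heights of the local maxima in that cell. List these numbers as $M_1\ge M_2\ge\cdots$. Then $M_1=\sup u_{\Lambda_R}$, and on the lattice the $M_n$ are simply the heights of the local maxima.

**Theorem 4 (eigenvalues and peaks; both models).** *Suppose that $\Phi$ is slowly varying, and let $r(s)=\inf\{\rho:b_d\rho^d\Phi(\rho^{-2})\ge s\}$. Almost surely, for every sequence $1\le n=n_R=o(R^d)$, and with $s=\log(R^d/n)$, we have as $R\to\infty$*
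$$M_n\sim\frac{r(s)^2}{2d},\qquad E_n\sim\frac{\mu_d}{r(s)^2},\qquad\text{and hence}\qquad E_nM_n\longrightarrow\frac{\mu_d}{2d}.$$

This proves the conjecture of [SM] in all dimensions. It also proves the observation of [ADFJM] at the bottom of the spectrum, with $\mu_d/(2d)$ in place of $1+d/4$. The new part is the asymptotics of $M_n$. That of $E_n$ is a form of the Lifshitz tail, which our argument also yields.

**Sources of the methods.** Coarse graining followed by the Faber–Krahn inequality goes back to [DV, Sz]. The chain argument in Section 2 is a standard first-passage argument. Related arguments, and single-site resampling, are used in [DGM]. The construction of Lyapunov norms by subadditivity is standard [Sz], and analogues of Theorem 2(c) are known for lattice and Poisson potentials [KMZ, R]. The main new steps are the level-set estimate in Proposition 8 and the two-sided covariance estimate in Section 6.

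## 2. Blocks and the proof of Theorem 3

In this section, constants without subscripts depend only on $d,\varphi,F$.

Let $X_t$ be the Brownian motion or random walk with generator $\Delta$, with expectation $\mathbf E_x$. Let $\tau_D$ be its exit time from $D$. For $f\ge0$ put
$$Z_t=e^{-\int_0^tV(X_s)\,ds},\qquad G_Df(x)=\mathbf E_x\int_0^{\tau_D}Z_tf(X_t)\,dt,\qquad u_D=G_D1.$$
For a ball or cube $D$, the operator $G_D$ is the inverse of the Dirichlet realization of $H$, whose lowest eigenvalue we denote by $E_1(D)$. It has a symmetric nonnegative kernel. We write $G^0_D$ when $V=0$.

Set $G=G_{\mathbb X}$. This is the increasing limit of $(H+\eta)^{-1}$ as $\eta\downarrow0$, so $u=G1$ is the function constructed in [DGM].

Given $\ell\in\mathbb N$, the *block* with index $i\in\mathbb Z^d$ is the union of the cells $Q_j$ with $j\in\ell i+\{0,\dots,\ell-1\}^d$. Let $W=\min(V,\ell^{-2})$. Since $0\le\varphi\le1$,
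$$\int_{Q_j}W\ge\bar\varphi\,\ell^{-2}\min(\lambda\ell^2\omega_j,1).\tag{2.1}$$
Call a block *$\sigma$-good* if the integral of $W$ over it is at least $\sigma\ell^{d-2}$, and *bad* otherwise. Let $\mathcal G$ be the union of the good blocks.

At times $s\in[\ell^2/2,\ell^2]$, the heat kernel between two points of one block is at least $c_d\ell^{-d}$. Hence
$$\mathbf E_xW(X_s)\ge c_d\,\sigma\ell^{-2}\qquad(x\in\mathcal G,\ \ \ell^2/2\le s\le\ell^2).\tag{2.2}$$

**Lemma 5.** *For every realization of $V$, we have $G1_{\mathcal G}\le C_d\,\ell^2/\sigma$.*

*Proof.* Use (2.2), the Markov property, and then $W\le\ell^{-2}$:
$$\frac{c_d\sigma}{\ell^{2}}\,G1_{\mathcal G}(x)\le\mathbf E_x\int_0^\infty e^{-\int_0^tW(X_s)ds}\,W(X_{t+\ell^2})\,dt\le e\,\mathbf E_x\int_0^\infty e^{-\int_0^tW(X_s)ds}\,W(X_t)\,dt\le e.\qquad\square$$

Put $\zeta_R=\sup_{x\in Q_0}\mathbf E_xZ_{\tau_{B_R}}$. Fix $k\in\mathbb N$ and $\gamma\in(0,1)$, and let
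$$k'=k+1+\sqrt d,\qquad T=\inf\{t:|X_t-X_0|\ge k\ell\}.$$
Call a block *absorbing* if $\mathbf E_xZ_T\le\gamma$ at each of its points. An *$n$-chain* is a sequence of $n$ distinct blocks, starting with the block of index $0$, in which consecutive indices are at distance at most $k'$. There are at most $(2k'+1)^{dn}$ such chains.

**Lemma 6.** *If every $n$-chain contains at least $m$ absorbing blocks, then $\zeta_R\le\gamma^m$ for all $R\ge(n+1)k'\ell$.*

*Proof.* Start from $x\in Q_0$, and let $0=T_0<T_1<\cdots$ be the iterates of $T$. The block indices of $X_{T_i}$ and $X_{T_{i+1}}$ differ by at most $k'$. Let $N$ be the first $i$ for which the block index of $X_{T_i}$ has norm at least $nk'$. Then $T_N\le\tau_{B_R}$.

Erasing loops shows that the blocks containing $X_{T_0},\dots,X_{T_{N-1}}$ include an $n$-chain. So if $m_i$ counts the $i'<i$ for which $X_{T_{i'}}$ lies in an absorbing block, then $m_N\ge m$. By the strong Markov property, $\gamma^{-m_i}Z_{T_i}$ is a nonnegative supermartingale. Optional stopping gives $\mathbf E_xZ_{T_N}\le\gamma^m$. $\square$

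Cutting the path at the exit times of the balls $B_{nr}$ gives, for $x\in Q_0$, $r>0$, $f\ge0$ and any integer $m\ge0$,
$$Gf(x)\le G_{B_{mr}}f(x)+\sum_{n\ge m}\zeta_{nr}\,\sup G^0_{B_{(n+1)r}}f.\tag{2.3}$$
In both models, $G^0_{B_R}1\le(R+1)^2/(2d)$.

**Lemma 7.** *In both models, $\|\zeta_R\|_p\le Ce^{-cR/\ell_p}$ and $\|\sup_{Q_0}u\|_p\le C\ell_p^2$. The same bounds hold if any one variable $\omega_z$ is replaced by $0$.*

*Proof.* Let $\sigma=\frac14\bar\varphi\,\mathbb E\min(\omega_0,1)$ and $\ell=\lceil C_1\ell_p\rceil$, with $C_1\ge2$ to be chosen. Then $\lambda\ell^2\ge1$. By (2.1) and Hoeffding's inequality, blocks are bad independently, each with probability at most $e^{-c\ell^d}$. This remains true if one variable is set to $0$.

Let $x\in\mathcal G$ and $Y=\int_0^{\ell^2}W(X_s)\,ds\in[0,1]$. By (2.2), the bound $e^{-Y}\le1-Y/2$, and Doob's inequality,
$$\mathbf E_xZ_T\le\mathbf E_xe^{-Y}+\mathbf P_x(T<\ell^2)\le1-c_d\sigma/4+2d/k^2.$$
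So there are $k$ and $\gamma<1$, depending only on $d$ and $\sigma$, for which every good block is absorbing.

The probability that some $n$-chain has more than $n/2$ bad blocks is at most $2^n(2k'+1)^{dn}e^{-c\ell^dn/2}$. Since $\ell^d\ge C_1^dp$, this is at most $e^{-pn}$ when $C_1$ is large. Lemma 6 now gives
$$\|\zeta_{(n+1)k'\ell}\|_p\le\gamma^{n/2}+e^{-n},$$
which proves the first bound. The second follows from (2.3) with $f=1$, $m=0$ and $r=\ell_p$. $\square$

In particular, $u$ is almost surely locally bounded and solves $Hu=1$. In the continuum, $V\le\lambda$ gives $u\ge1/\lambda$, so $\Delta u=(V-1/u)u$ with $|V-1/u|\le\lambda$. Harnack's inequality and the interior gradient estimate therefore give deterministic bounds:
$$u\ge1/\lambda,\qquad|\nabla\log u|\le C_\lambda.\tag{2.4}$$

*Proof of Theorem 3.* The upper bound on $u$ is in Lemma 7. For the Green function, assume $x\in Q$ by stationarity. Apply (2.3) with $f=1_{y+Q}$, $m=0$ and $r=\ell_p$. The terms with $(n+1)\ell_p<|y|-\sqrt d$ vanish. For the others,
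$$\sup G^0_{B_{(n+1)\ell_p}}f\le Cg((n+1)\ell_p)\le C(n+1)g(\ell_p),\qquad\|\zeta_{n\ell_p}\|_p\le Ce^{-cn}.$$
Summing proves the upper bound.

Now let $F(0)>0$ and $r=p^{1/d}$. With probability at least $e^{-Cp}$, the potential vanishes on $B_r$, and then $u(0)\ge r^2/(2d)$. Together with $u\ge1/\lambda$, this gives $\|u(0)\|_p\ge c\ell_p^2$.

With probability at least $e^{-Cr^{d-1}(|y|+r)}$, the potential vanishes on the $r$-neighbourhood of the segment $[0,y]$. On this event, a Harnack chain for the Laplacian in that neighbourhood gives $G1_{y+Q}(0)\ge c_re^{-C|y|/r}$. The decay rate of the $L^p$ norm is therefore at most $C(r^{d-1}/p+1/r)=2Cp^{-1/d}$. It is also at most $\sqrt\lambda$, because $V\le\lambda$. $\square$

## 3. A deterministic isoperimetric estimate

We use two known inequalities. Here $|S|$ denotes the volume of a set $S$.

**Faber–Krahn.** If $f\in H^1(\mathbb R^d)$ and $|\{f\ne0\}|\le b_d\rho^d$, then $\|\nabla f\|^2\ge\mu_d\rho^{-2}\|f\|^2$.

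**Exit times.** Uniformly over bounded sets $S\subset\mathbb X$ (open, in the continuum) with $|S|\le b_d\rho^d$,
$$\sup_x\mathbf E_x\tau_S\le(1+o(1))\,\frac{\rho^2}{2d}\qquad(\rho\to\infty).\tag{3.1}$$
In $\mathbb R^d$ this holds without the $o(1)$ [T, AS]. In $\mathbb Z^d$ it is due to Levine and Peres [LP, §3]; note that our walk jumps at rate $2d$.

**Proposition 8.** *Let $D$ be a cube and $A\subset D$, and suppose that $G_D1_{D\setminus A}\le a$ for some $a>0$.*

*(a) For every $\theta>0$, we have $|\{u_D>a+a/\theta\}|\le(1+\theta)|A|$.*

*(b) Let $\varepsilon>0$, and let $\eta>0$ be sufficiently small in terms of $\varepsilon$ and $d$. If $\rho\ge1/\eta$, $a\le\eta^2\rho^2$ and $|A|\le b_d\rho^d$, then*
$$\sup u_D\le(1+\varepsilon)\frac{\rho^2}{2d},\qquad E_1(D)\ge(1-\varepsilon)\frac{\mu_d}{\rho^2}.$$

No assumption is made on the shape of $A$.

*Proof.* (a) Let $w=G_D1_A$, so that $u_D\le w+a$. By symmetry of $G_D$,
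$$\int_{D\setminus A}w=\int_AG_D1_{D\setminus A}\le a|A|.$$
Hence the part of $\{w>a/\theta\}$ outside $A$ has volume at most $\theta|A|$.

(b) Let $S=\{u_D>2\eta\rho^2\}$. Part (a) with $\theta=\eta$ gives $|S|\le(1+\eta)b_d\rho^d$. The strong Markov property gives $u_D(x)\le\mathbf E_x\tau_S+2\eta\rho^2$. The first claim follows from (3.1).

For the second claim we may assume $E_1(D)\le\mu_d\rho^{-2}$. Let $f\ge0$ be the normalized ground state, extended by zero. Schur's test bounds the operator norm of $1_{D\setminus A}G_D1_{D\setminus A}$ by $a$. Hence that of $1_{D\setminus A}G_D^{1/2}$ is at most $\sqrt a$, and
$$\|f1_{A^c}\|^2\le aE_1(D)\le\mu_d\eta^2.$$

In the continuum put $\tilde f=f$. On the lattice, replace $A$ by the union of the unit cubes centred at its points, let $\bar f$ be the piecewise constant extension of $f$, and put $\tilde f=\bar f*1_Q$. Each $\partial_i\tilde f$ is an average of translates of $\bar f(\cdot+e_i)-\bar f$, so $\|\nabla\tilde f\|^2\le\langle f,-\Delta f\rangle$. Also $\|\tilde f-\bar f\|^2\le C\langle f,-\Delta f\rangle\le C\eta^2$. In both models, therefore,
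$$\|\nabla\tilde f\|^2\le E_1(D),\qquad\|\tilde f1_{A^c}\|\le C\eta,\qquad\|\tilde f1_A\|\ge1-C\eta.$$

Let $s=(\eta/(b_d\rho^d))^{1/2}$. Then
$$|\{\tilde f>s\}|\le(1+C\eta)b_d\rho^d,\qquad\|(\tilde f-s)_+\|\ge\|\tilde f1_A\|-s|A|^{1/2}\ge1-C\sqrt\eta.$$
Apply the Faber–Krahn inequality to $(\tilde f-s)_+$. $\square$

## 4. Proof of Theorem 1

From now on, constants may also depend on $\lambda$ and $\varepsilon$.

**Proposition 9.** *For each $\varepsilon\in(0,\frac12)$ there is $K$ with the following property. Put $J=b_d\rho^d\Phi(K\rho^{-2})$ and $L=\lceil J^2\rceil$, and define*
$$\mathcal E_\rho=\Big\{\sup_{\Lambda_L}u>(1+\varepsilon)\frac{\rho^2}{2d}\ \text{ or }\ E_1(\Lambda_L)<(1-\varepsilon)\frac{\mu_d}{\rho^2}\Big\},$$
$$\mathcal E'_\rho=\big\{\,|\Lambda_L\cap\{u>\varepsilon\rho^2\}|>4b_d\rho^d\,\big\}.$$
*Then $\mathbb P(\mathcal E_\rho)\le e^{-(1-\varepsilon)J}$ and $\mathbb P(\mathcal E'_\rho)\le e^{-2(1-\varepsilon)J}$ for all large $\rho$.*

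*Proof.* Choose the parameters in the following order.

1. Take $\eta\le\varepsilon/2$ as in Proposition 8(b), applied with $\varepsilon/2$.
2. Fix $\delta_0>0$ with $\Phi(\delta_0)>0$. Choose $\alpha\in(0,\frac12)$ with $\alpha+\operatorname{ent}(\alpha)/\Phi(\delta_0)\le\varepsilon/2$, where $\operatorname{ent}(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. Put $\sigma=\alpha\bar\varphi$.
3. Put $\ell=\lceil c_0\rho\rceil$, with $c_0>0$ so small that $a:=C_d\ell^2/\sigma\le\eta^2\rho^2$ for large $\rho$.
4. Put $K=1/(\lambda c_0^2)$ and $\delta=K\rho^{-2}$, so that $\lambda\ell^2\delta\ge1$.

For large $\rho$ we have $\Phi(\delta)\ge\Phi(\delta_0)$, and so $J\ge c\rho^d$.

By (2.1), a bad block has fewer than $\alpha\ell^d$ sites with $\omega_j>\delta$. A block is therefore bad with probability at most
$$e^{\operatorname{ent}(\alpha)\ell^d}F(\delta)^{(1-\alpha)\ell^d}\le e^{-(1-\varepsilon/2)\ell^d\Phi(\delta)}.$$

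Let $D=\Lambda_{3L}$ and $A=D\setminus\mathcal G$. Lemma 5 gives $G_D1_{D\setminus A}\le a$. Let $m\in\{1,2\}$. If $|A|>mb_d\rho^d$, then at least $n=\lceil mb_d(\rho/\ell)^d\rceil$ of the blocks meeting $D$ are bad. The number $n$ stays bounded as $\rho\to\infty$, so a union bound gives
$$\mathbb P(|A|>mb_d\rho^d)\le(CL^d)^ne^{-(1-\varepsilon/2)mJ}\le J^Ce^{-(1-\varepsilon/2)mJ}.\tag{4.1}$$

If $Q_j$ meets $\Lambda_L$, then $j+B_L\subset D$. Apply (2.3), centred at $j$ and with $r=1$, followed by Lemma 7 and Markov's inequality:
$$\mathbb P\Big(\sup_{\Lambda_L}(u-u_D)>1\Big)\le CL^d\sum_{i\ge L}i^2e^{-ci}\le Ce^{-cJ^2}.\tag{4.2}$$

Suppose that the event in (4.2) does not occur. If $|A|\le b_d\rho^d$, then Proposition 8(b) and the inequality $E_1(\Lambda_L)\ge E_1(D)$ exclude $\mathcal E_\rho$. If $|A|\le2b_d\rho^d$, then Proposition 8(a) with $\theta=1$ excludes $\mathcal E'_\rho$, because $2a+1\le\varepsilon\rho^2$. The result follows from (4.1) and (4.2). $\square$

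For lower bounds, let $\mathcal H_\rho$ be the event that $\omega_j\le\varepsilon/(\lambda\rho^2)$ for all $|j|<\rho+1$. Then
$$-\log\mathbb P(\mathcal H_\rho)\sim b_d\rho^d\,\Phi\big(\varepsilon/(\lambda\rho^2)\big).\tag{4.3}$$
On $\mathcal H_\rho$ we have $V\le\varepsilon\rho^{-2}$ in $B_\rho$. Hence, for large $\rho$,
$$u_{B_\rho}(x)\ge\frac{\rho^2-|x|^2}{2d(1+\varepsilon)},\qquad E_1(B_\rho)\le(1+\varepsilon)\frac{\mu_d}{\rho^2}.\tag{4.4}$$
The first bound follows from the maximum principle, since $\Delta|x|^2=2d$ in both models. For the second, use the test function $f(\cdot/\rho)$, where $f$ is a smooth compactly supported near-minimizer for $\mu_d$, and note that $\mu_d>2$.

*Proof of Theorem 1.* For the upper bound, use Proposition 9 with $\rho^2=2dt/(1+\varepsilon)$. For the lower bound, use (4.3) and (4.4) with $\rho^2=2d(1+2\varepsilon)t$. Then rename $\varepsilon$ and enlarge $K$, which is allowed because $\Phi$ is nonincreasing.

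The moment asymptotics follow from Stirling's formula and the identity
$$\int_0^\infty pt^{p-1}e^{-bt^{d/2}}dt=b^{-2p/d}\,\Gamma(1+2p/d).\qquad\square$$

## 5. Proof of Theorem 4

There is a deterministic constant $C_H$ with $\sup_{Q_j}u\le C_H\inf_{Q_j}u$ for all $j$. This follows from (2.4) in the continuum and is trivial on the lattice.

Fix $0<\varepsilon<\min(\frac1{20},\frac1{4dC_H})$, and use the notation of Section 4 with integer $\rho$. Slow variation gives $\mathbb P(\mathcal H_\rho)=e^{-(1+o(1))J}$. It also gives $J\sim\theta^ds$ whenever $s\to\infty$ and $\rho\sim\theta r(s)$.

**Step 1: counting.** Say that an event occurs *at $j$* if it holds for the potential recentred at $j$. Let $N_R(\mathcal A)$ be the number of $j\in\mathbb Z^d\cap\Lambda_{2R}$ at which $\mathcal A$ occurs. Wiener's maximal ergodic inequality states that
$$\mathbb P\Big(\sup_{R\ge1}R^{-d}N_R(\mathcal A)>t\Big)\le C_d\,\mathbb P(\mathcal A)/t.$$
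Since $\sum_\rho e^{-\varepsilon J}<\infty$, Proposition 9 and the Borel–Cantelli lemma show that almost surely, for all large $\rho$ and all $R$,
$$N_R(\mathcal E_\rho)\le R^de^{-(1-2\varepsilon)J},\qquad N_R(\mathcal E'_\rho)\le R^de^{-(2-3\varepsilon)J}.\tag{5.1}$$

Let $N^*_{R,\rho}$ be the number of $j\in3L\mathbb Z^d\cap\Lambda_{R/2}$ at which $\mathcal H_\rho$ occurs. For large $\rho$ this variable is binomial, with mean at least
$$c(R/L)^d\,\mathbb P(\mathcal H_\rho)\ge2^{d+1}R^de^{-(1+\varepsilon)J}.$$
By Chebyshev's inequality, it is less than half its mean with probability at most $4/\mathbb EN^*_{R,\rho}$. Summing over dyadic $R$ with $(2R)^d\ge e^{(1+2\varepsilon)J}$ gives at most $Ce^{-\varepsilon J}$. By Borel–Cantelli and monotonicity in $R$, almost surely for all large $\rho$,
$$N^*_{R,\rho}\ge R^de^{-(1+\varepsilon)J}\qquad\text{whenever }R^d\ge e^{(1+2\varepsilon)J}.\tag{5.2}$$

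Fix a realization satisfying (5.1) and (5.2), and a sequence $n=o(R^d)$. Then $s=\log(R^d/n)\to\infty$. In both steps below $J=O(s)$, so $L=O(s^2)=o(R)$. Also $L\ge c\rho^{2d}$. We take $R$ large throughout.

**Step 2: upper bound on $M_n$ and lower bound on $E_n$.** Let $\rho=\lceil(1+3\varepsilon)^{1/d}r(s)\rceil$. Then $J\sim(1+3\varepsilon)s$, and (5.1) gives
$$N_R(\mathcal E_\rho)\le ne^{-\varepsilon s/2}.$$
Since $u_{\Lambda_R}\le u$, fewer than $n$ cells contain a point at which $u_{\Lambda_R}>(1+\varepsilon)\rho^2/(2d)$. Thus
$$M_n\le(1+\varepsilon)\rho^2/(2d).$$
Step 3 will show that $M_n$ exists.

Let $\chi(x)=1_{\Lambda_L}(x)\prod_i\cos(\pi x_i/2L)$, and put $\chi_j=\chi(\cdot-j)$ for $j\in L\mathbb Z^d$. Then $\sum_j\chi_j^2=1$. For $f$ in the Dirichlet form domain of $\Lambda_R$, the IMS localization formula gives
$$\langle f,Hf\rangle\ge\sum_j\langle\chi_jf,H\chi_jf\rangle-CL^{-2}\|f\|^2.$$
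Only indices $j\in\Lambda_{2R}$ contribute. If $\mathcal E_\rho$ does not occur at $j$, the $j$-th term is at least $(1-\varepsilon)\mu_d\rho^{-2}\|\chi_jf\|^2$.

For each of the remaining $j$, require $\chi_jf$ to have mean zero on every cell. The same lower bound then holds, by Poincaré's inequality in the continuum and trivially on the lattice. We have imposed at most $(2L+1)^dne^{-\varepsilon s/2}<n$ linear conditions. By the min–max principle,
$$E_n\ge(1-\varepsilon)\mu_d\rho^{-2}-CL^{-2}\ge(1-2\varepsilon)\mu_d\rho^{-2}.$$

**Step 3: the reverse bounds.** Let $\rho=\lceil(1-3\varepsilon)^{1/d}r(s)\rceil$, so that $(1+2\varepsilon)J\le s$. Consider the points $j\in3L\mathbb Z^d\cap\Lambda_{R/2}$ at which $\mathcal H_\rho$ occurs and $\mathcal E'_\rho$ does not. By (5.1) and (5.2), their number is at least
$$R^d\big(e^{-(1+\varepsilon)J}-e^{-(2-3\varepsilon)J}\big)\ge R^de^{-(1+2\varepsilon)J}\ge n.$$
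The balls $j+B_\rho$ lie in $\Lambda_R$ and are far apart. So (4.4) and the min–max principle give
$$E_n\le(1+\varepsilon)\mu_d\rho^{-2}.$$

It remains to show that each such $j$ produces its own peak. By the choice of $\varepsilon$, a cell on which $u$ reaches $\rho^2/(4d)$ lies entirely in $\{u>\varepsilon\rho^2\}$. Since $\mathcal E'_\rho$ fails at $j$, the cube $j+\Lambda_L$ contains at most $4b_d\rho^d<L-1$ such cells. Hence there is an integer $1\le k<L$ such that
$$u_{\Lambda_R}\le u<\rho^2/(4d)\quad\text{on }\{|x-j|_\infty=k\}.$$
On the other hand, (4.4) gives $u_{\Lambda_R}(j)\ge\rho^2/(2d(1+\varepsilon))>\rho^2/(4d)$. The maximum of $u_{\Lambda_R}$ over $\{|x-j|_\infty\le k\}$ is therefore attained at an interior point, which is a local maximum. Different $j$ give local maxima in different cells, so
$$M_n\ge\rho^2/(2d(1+\varepsilon)).$$

Letting $\varepsilon\downarrow0$ along a sequence completes the proof. $\square$

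## 6. Proof of Theorem 2

We work in the continuum. We use Harris's inequality: two nonincreasing square-integrable functions of independent variables have nonnegative covariance.

### Hitting functions

Let $S_z$ be the entrance time of $X$ into $\overline{Q_z}$, and put
$$h_z(x)=\mathbf E_x[Z_{S_z};\,S_z<\infty],\qquad\psi(j)=\mathbb Eh_j(0).$$
The function $h_z$ is nonincreasing in $\omega$ and does not depend on $\omega_z$. Since $0\le V\le\lambda$,
$$ce^{-C|x-z|}\le h_z(x)\le1,\qquad h_z(x)\le Ch_z(x')\quad\text{if }|x-x'|_\infty\le2.\tag{6.1}$$
The last bound is Harnack's inequality when $x$ is far from $z$, and follows from the first otherwise. Lemma 7 gives $\|h_z(i)\|_2\le Ce^{-c|i-z|}$.

Let $U_{j,z}$ be $1+\sup_{Q_j}u$, computed with $\omega_z$ replaced by $0$, and write $U_z=U_{z,z}$. This variable is nonincreasing in $\omega$, and it dominates $1+u$ on $\overline{Q_j}$ for every value of $\omega_z$. By Lemma 7, $\|U_{j,z}\|_p\le Cp^{2/d}$.

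Put $\varphi_z=\varphi(\cdot-z)$. The strong Markov property at $S_z$ gives
$$c\,h_z\le G\varphi_z\le G1_{Q_z}\le U_zh_z.\tag{6.2}$$
Moreover, for $i,j,z\in\mathbb Z^d$,
$$h_z(j)\le CU_j\,h_j(z),\qquad h_z(i)\,h_j(z)\le Ch_j(i).\tag{6.3}$$
The first inequality follows from (6.1), (6.2) and the symmetry $\int_{Q_j}G1_{Q_z}=\int_{Q_z}G1_{Q_j}$. For the second, $S_j$ is no later than the first visit to $\overline{Q_j}$ after $S_z$. Thus $h_j(i)\ge h_z(i)\inf_{\overline{Q_z}}h_j$, and (6.1) applies.

Let $U$ be a product of at most three variables of the form $U_{\cdot,\cdot}$, and recall that $q=2+|i-j|$. Then
$$\mathbb E[h_j(i)U]\le q^C\psi(j-i),\qquad\mathbb E[h_j(i)/U]\ge q^{-C}\psi(j-i).\tag{6.4}$$
Indeed, write $h=h_j(i)\le1$. Hölder's inequality gives $\mathbb E[hU]\le(\mathbb Eh)^{1-1/q}\|U\|_q$, and $(\mathbb Eh)^{-1/q}\le C$ by (6.1). This proves the first bound. The second follows from $(\mathbb Eh)^2\le\mathbb E[hU]\,\mathbb E[h/U]$.

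By (6.1)–(6.4), the quantities $\bar G(i,j)$, $\psi(j-i)$ and $\psi(i-j)$ agree up to factors $q^{\pm C}$.

### The norm

Harris's inequality and (6.3) give $\psi(i)\psi(j)\le C\psi(i+j)$. Thus $\Psi=\log(C/\psi)$ is subadditive on $\mathbb Z^d$. It satisfies $c|j|-C\le\Psi(j)\le C(1+|j|)$, so it is also Lipschitz.

By Fekete's lemma, $\beta_\lambda(j)=\lim_n\Psi(nj)/n$ exists. It extends to a positively homogeneous subadditive function on $\mathbb R^d$. Approximation by rational directions gives $\Psi(j)=\beta_\lambda(j)+o(|j|)$. The function $\beta_\lambda$ is positive away from $0$. It is even because $\psi(j)$ and $\psi(-j)$ agree up to polynomial factors. So it is a norm.

It remains to compare the covariances with $\psi(j-i)$.

### Upper bounds

Let $v$ be $u$, $1/u$, $\log u$, or a component of $\nabla\log u$. Let $u,u'$ correspond to two environments that differ only at $z$, and define $v'$ accordingly. We claim that
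$$|v(x)-v'(x)|\le CU_zh_z(i)\qquad(x\in Q_i).\tag{6.5}$$

The strong Markov property at $S_z$ shows that $w=u-u'$ satisfies $|w|\le U_zh_z$. Since $u,u'\ge1/\lambda$, this proves the first three cases.

For the gradient, suppose first that $|x-z|_\infty\ge2$. Then $\Delta w=Vw$ in $x+B_1$, so $|\nabla w(x)|\le CU_zh_z(i)$. Now use (2.4) and the identity
$$\nabla\log u-\nabla\log u'=(\nabla w-w\nabla\log u')/u.$$
If $|x-z|_\infty<2$, then (6.5) follows from (2.4) and $h_z(i)\ge c$.

Enumerate $\mathbb Z^d$, and let $\mathcal F_z$ be generated by the variables up to and including $\omega_z$. By (6.5), the martingale increment of $v(x)$ at $z$ is bounded in absolute value by $C\,\mathbb E[U_zh_z(i)\mid\mathcal F_z]$. Both $U_zh_z(i)$ and $U_zh_z(j)$ are nonincreasing in $\omega$. Orthogonality of the increments, followed by Harris's inequality conditionally on $\mathcal F_z$, gives
$$|\operatorname{Cov}(v(x),v(y))|\le C\sum_z\mathbb E\big[U_z^2\,h_z(i)\,h_z(j)\big].$$
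The same bound holds for two different components of $\nabla\log u$.

By (6.3) and (6.4), each term is at most
$$C\,\mathbb E[U_z^2U_j\,h_j(i)]\le q^C\psi(j-i).$$
Use this for $|z-i|\le C'q$. Each term is also at most $\|U_z\|_4^2\|h_z(i)\|_2\le Ce^{-c|z-i|}$. If $C'$ is large, the terms with $|z-i|>C'q$ therefore sum to at most $\psi(j-i)$, by (6.1). This proves the upper bounds in (a) and (b).

### Lower bounds

Let $f(t)$ be $t$, $\log t$ or $-1/t$. In each case $f'(t)\ge(1+t)^{-2}$. For $s\in[0,1]$, let $u_s$ and $G_s$ correspond to setting $\omega_j=s$, and put $m_x(s)=\mathbb Ef(u_s(x))$. Harris's inequality, conditionally on $\omega_j$, gives
$$\operatorname{Cov}\big(f(u(x)),f(u(y))\big)\ge\operatorname{Cov}\big(m_x(\omega_j),m_y(\omega_j)\big).$$

For $s<s'$, the resolvent identity, (2.4) and (6.2) give
$$u_s-u_{s'}=\lambda(s'-s)\,G_s(\varphi_ju_{s'})\ge c(s'-s)h_j.$$
Hence, by (6.1) and (6.4),
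$$m_x(s)-m_x(s')\ge c(s'-s)\,\mathbb E\big[h_j(i)U_{i,j}^{-2}\big]\ge(s'-s)\,q^{-C}\psi(j-i).$$
Since $h_j(y)=1$, we similarly have $m_y(s)-m_y(s')\ge c(s'-s)$. Expressing the covariance through two independent copies of $\omega_j$, we obtain
$$\operatorname{Cov}\big(m_x(\omega_j),m_y(\omega_j)\big)\ge c\operatorname{Var}(\omega_0)\,q^{-C}\psi(j-i).$$
Our assumptions imply $\operatorname{Var}(\omega_0)>0$, so (a) is proved.

For a unit vector $\theta$, the decay just established justifies the identity
$$\operatorname{Cov}(\log u(0),\log u(r\theta))=-\int_{-\infty}^0\int_r^\infty\operatorname{Cov}\big(\partial_\theta\log u(s\theta),\partial_\theta\log u(t\theta)\big)\,dt\,ds.$$
A bound $Ce^{-b|t-s|}$ on the integrand with $b>\beta_\lambda(\theta)$ would contradict (a). This completes (b).

### Weak disorder

The function $\mathbb EV$ is smooth and periodic, with mean $\lambda\bar v$. A Brownian bridge of duration $t$ is, at time $s$, Gaussian with covariance at least $\min(s,t-s)\,\mathrm{Id}$. Expanding $\mathbb EV$ in a Fourier series shows that the bridge expectation of $\int_0^t(\mathbb EV)(X_s)\,ds$ is at most $\lambda\bar vt+C$, uniformly in the endpoints. Jensen's inequality then gives
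$$\bar G(i,j)\ge c\int_{Q_i}(\lambda\bar v-\Delta)^{-1}1_{Q_j}.$$
Hence $\beta_\lambda(x)\le\sqrt{\lambda\bar v}\,|x|$.

For the converse, fix $\varepsilon\in(0,1)$. We apply Lemma 6 with $\ell=\lceil\lambda^{-1/2}\rceil$ and $\gamma=e^{-(1-\varepsilon)\sqrt{\bar v}\,k'}$. Let $w$ solve $\Delta w=\bar vw$ in $B_k$, with $w=1$ on $\partial B_k$. Then $1/w(0)$ is the average of $e^{\sqrt{\bar v}\,k\theta_1}$ over the unit sphere, so $w(0)=e^{-(1+o(1))\sqrt{\bar v}\,k}$. Fix $k$, independently of $\lambda$, so that $w(0)<\gamma$.

As $\lambda\downarrow0$, the potentials $\ell^2V(\ell\,\cdot)$ stay bounded. By the ergodic theorem they converge weak-$*$ to $\bar v$ almost surely. On that event the same is true of $\ell^2V(x_\lambda+\ell\,\cdot)$, for any points $x_\lambda$ in the block of index $0$.

By scaling, $\mathbf E_{x_\lambda}Z_T=w_\lambda(0)$, where
$$\Delta w_\lambda=\ell^2V(x_\lambda+\ell\,\cdot)\,w_\lambda\ \text{ in }B_k,\qquad w_\lambda=1\ \text{ on }\partial B_k.$$
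Elliptic estimates make $(w_\lambda)$ precompact in $C(\overline{B_k})$, and its only possible limit is $w$. Therefore the probability $\pi_\lambda$ that a block is not absorbing tends to $0$.

Whether a block is absorbing depends only on $V$ within distance $k\ell$ of it. Among any $m$ blocks, there are thus at least $c_km$ for which these events are independent, with $c_k>0$ independent of $\lambda$. The probability that some $n$-chain has more than $\varepsilon n$ nonabsorbing blocks is therefore at most
$$2^n(2k'+1)^{dn}\,\pi_\lambda^{c_k\varepsilon n}.$$
For small $\lambda$ this is at most $\gamma^n$ for all $n$. Lemma 6 then gives $\mathbb E\zeta_{(n+1)k'\ell}\le2\gamma^{(1-\varepsilon)n}$. Since $\psi(j)\le\mathbb E\zeta_{|j|-\sqrt d}$ for large $|j|$, we conclude that
$$\beta_\lambda(x)\ge(1-\varepsilon)^2\sqrt{\bar v}\,|x|/\ell.$$
As $\ell\sqrt\lambda\to1$, this proves (c). $\square$
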